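\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Number of factors of linearly repetitive Delone systems]
{The optimal bound for the number of factors of a linearly repetitive Delone system is exponential in $L^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37B50}
\keywords{Delone sets, factor maps, linear repetitivity, Vorono\"{\i} cell, Toeplitz subshifts.}

\begin{abstract}
We show that the largest possible number of non periodic Delone system factors, up to conjugacy, of a linearly repetitive Delone system of $\RR^d$ with constant $L$ is $\exp(\Theta(L^d))$. For factors with a prescribed group of periods of rank $k<d$, it is $\exp(\Theta(L^{d-k}))$. No superlinear bound on the repetitivity function implies finiteness.
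\end{abstract}

\maketitle

\section{Introduction}

A Delone set of $\RR^d$ is linearly repetitive with constant $L$ when each of its patches of size $r$ occurs within distance $Lr$ of every point. Lagarias and Pleasants \cite{LP} proposed these sets as models of perfectly ordered quasicrystals. Their symbolic counterparts are the linearly recurrent subshifts of \cite{DHS}. Durand \cite{Du} proved that such a subshift has finitely many non periodic subshift factors up to conjugacy, and Cortez, Durand and Petite \cite{CDP} extended this theorem to Delone systems.

We determine how many factors there can be. Our main result (Theorem \ref{main}) is that a linearly repetitive Delone system with constant $L$ has at most
$$
\exp(CL^d)
$$
non periodic Delone system factors up to conjugacy, where $C$ depends only on $d$. This is optimal in every dimension, up to the value of $C$ (Theorem \ref{lower}). The result also covers periodic factors: for each discrete subgroup $H$ of rank $k<d$, at most $\exp(CL^{d-k})$ factors have $H$ as group of periods, and this is again optimal. Finally, the growth condition cannot be relaxed. For any function $\omega$ tending to infinity, some Delone set whose repetitivity function is eventually bounded by $r\omega(r)$ has infinitely many non periodic factors (Theorem \ref{infinite}).

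The proof in \cite{CDP} attaches to each factor a relation on a set of $O(L^{9d})$ patches, and counting these relations gives $\exp(O(L^{18d}))$. In dimension one, Espinoza \cite{Es} showed that a minimal subshift of topological rank $K$ has at most $(3K)^{32K}$ non periodic subshift factors. With the estimate on return words of \cite{DHS} this gives $\exp(O(L^3\log L))$, and even a linear bound on the rank would leave a factor $\log L$ in the exponent. We obtain $\exp(O(L))$.

To reach the optimal order, we cut a ball of radius comparable to $LR$ into $O(L^d)$ cells of size comparable to $R$, and we describe a factor with a bounded number of bits per cell on average. At a well chosen scale $R$, a patch has on average few likely extensions. Short labels then suffice to tell them apart, in the spirit of Krieger's generator theorem \cite{Kr}. We attach the labels to patches selected by consistent random sampling, a tool borrowed from computer science \cite{SWA,MMT,BNS}. The main obstacle is that patches may have periods much shorter than $R$, and it costs about $\log L$ bits to name one of them. We describe instead how the group of short periods changes from a cell to the next.

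Section \ref{defs} fixes the terminology. In Section \ref{preimages} we count the generic fibres of factor maps, and Section \ref{groups} contains the geometry of numbers that we need. The main theorem is proved in Section \ref{number}, and the examples are constructed in Section \ref{examples}.

\section{Definitions and background}\label{defs}

The letter $C$ denotes positive constants that depend only on $d$ and may change from line to line. We write $B_r(a)$ for the open ball of radius $r$ centered at $a$, and $\BB$ for the closed unit ball. We often use the following packing bound: if $V$ is a symmetric convex body in a space of dimension $n$ and $t\geq1$, then $tV$ can be split into at most $(5t)^n$ pieces $P$ with $P-P\subseteq V$.

A \emph{Delone set} is a uniformly discrete and relatively dense subset $X$ of $\RR^d$. It is of \emph{finite type} if $X-X$ is locally finite. Two sets \emph{agree on} $B$ if they have the same intersection with $B$. We write
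$$
a\equiv_r b \ \text{ in } X
$$
when $X-a$ and $X-b$ agree on $B_r(0)$, that is, when $X$ has the same \emph{$r$-patch} at $a$ and at $b$. This implies $a+x\equiv_{r-\|x\|}b+x$ for $\|x\|<r$, a fact we use without mention.

The \emph{repetitivity function} $M_X(r)$ is the infimum of the numbers $M$ such that, for every $a\in\RR^d$, every ball of radius $M$ contains a point $b\equiv_r a$. The set $X$ is \emph{repetitive} if $M_X$ is finite, and it is then of finite type. It is \emph{linearly repetitive} if
$$
L_X=\limsup_{r\to\infty}M_X(r)/r<\infty .
$$
If $X$ is linearly repetitive with constant $L$ in the sense of \cite{CDP}, where patches are measured by their diameter, then $L_X\leq 2L$.

\subsection{Delone systems}
We use the topology of \cite{CDP}: two Delone sets are close if, after small translations, they agree on a large ball around the origin. A \emph{Delone system} is a closed translation invariant set of Delone sets. If $X$ is repetitive, its orbit closure $\Omega_X$ is compact and minimal, and all its elements have the same patches. They also have the same \emph{group of periods} $\{v: X-v=X\}$, which is discrete. The system is \emph{non periodic} if this group is trivial.

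A \emph{factor map} is a continuous surjection commuting with translations. A Delone system factor of $\Omega_X$ is again the orbit closure of a repetitive Delone set. Two factor maps defined on $\Omega_X$ are \emph{equivalent} if they have the same fibres, and in that case their images are conjugate. Factor maps need not be given by local rules, but we have the following consequence of \cite[Lemma 1]{CDP}.

\begin{lemma}\label{quasi}
Let $X$ be of finite type, let $\pi:\Omega_X\to\Omega_{X'}$ be a factor map and let $\eps>0$. For every sufficiently large $r$, if $Y,Y'\in\Omega_X$ agree on $B_{2r}(0)$, then $\pi(Y)$ and $\pi(Y')-u$ agree on $B_r(0)$ for some $u\in B_\eps(0)$.
\end{lemma}

\section{Preimages of factor maps}\label{preimages}

In this section $X$ is a Delone set with $L_X<L$, where $L\geq2$, and $\Pi$ is a finite non empty family of factor maps from $\Omega_X$ onto Delone systems that all have the same group of periods $H$. Let $\Omega$ be the image of $\Omega_X$ under the product map $(\pi)_{\pi\in\Pi}$. It is a compact minimal system on which $H$ acts trivially. We regard the maps $\pi\in\Pi$ as defined on $\Omega$. Together they separate its points.

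The second part of the next lemma is the repulsion property of \cite[Lemma 2.4]{So} and \cite[Lemma 3]{CDP}.

\begin{lemma}\label{transport}
Let $\eps>0$. The following holds for every sufficiently large $r$.
\begin{itemize}
\item[$i)$] For $Y,Y'\in\Omega$ and $p\in\RR^d$, there is $t\in B_{2Lr}(p)$ such that, for every $\pi\in\Pi$, the sets $\pi(Y)$ and $\pi(Y')-t-u_\pi$ agree on $B_r(0)$ for some $u_\pi\in B_\eps(0)$.
\item[$ii)$] If $\pi\in\Pi$, $Y\in\Omega$, $\|v\|\leq r/(8L)$ and $a+v\equiv_r a$ in $\pi(Y)$, then $v\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i)$, lift $Y$ and $Y'$ to $\Omega_X$, then use $M_X(2r)<2Lr$ and Lemma \ref{quasi}. For $ii)$, let $Z=\pi(Y)$ and $x\in\RR^d$. Applying $i)$ to $Y-x$ and $Y$ with radius $r/(4L)$, we find $b\in B_r(a)$ with $x\equiv_{r/(4L)}b$ in $Z$. Then
$$
x\in Z\iff b\in Z\iff b+v\in Z\iff x+v\in Z .\qedhere
$$
\end{proof}

Write $F_\pi(Y)=\pi^{-1}(\pi(Y))\subseteq\Omega$. We bound the size of the union of these fibres, by a quantitative form of the iteration in \cite[Lemma 21]{Du} and \cite[Proposition 6]{CDP}.

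\begin{lemma}\label{union}
For every $Y_0\in\Omega$, the set $U=\bigcup_{\pi\in\Pi}F_\pi(Y_0)$ has at most $L^C$ elements.
\end{lemma}

\begin{proof}
Let $r\to\infty$, and write $o(1)$ for quantities tending to $0$. Lemma \ref{transport} gives, for each $Y\in U$, a vector $t_Y\in B_{8L^2r}(0)$ such that
\begin{equation}\label{tY}
\pi(Y)\text{ and }\pi(Y_0)-t_Y+o(1)\text{ agree on }B_{4Lr}(0),\text{ for every }\pi\in\Pi.
\end{equation}
Set $n=\lceil(1000L^2)^d\rceil$ and suppose $|U|>(4000L^3n)^dn^{d+1}$. By the packing bound, there is a set $U_1\subseteq U$ with more than $n^{d+1}$ elements such that, along a sequence of values of $r$, the set $\{t_Y:Y\in U_1\}$ has diameter at most $r/(100Ln)$.

Take $Y,Y'\in U_1$, say $Y\in F_\pi(Y_0)$ and $Y'\in F_{\pi'}(Y_0)$. Put $Z=\pi(Y_0)$, $Z'=\pi'(Y_0)$, $t=t_Y$ and $v=t_{Y'}-t_Y$. By \eqref{tY}, every $a\in B_{2Lr}(0)$ satisfies
$$
a\equiv_r a+t+o(1)\text{ in }Z,\qquad a\equiv_r a+t+v+o(1)\text{ in }Z'.
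$$
Starting from $a_0=0$, use Lemma \ref{transport} to choose $a_1,\dots,a_n\in B_{2Lr}(0)$ such that $a_i+t\equiv_r a_{i+1}+o(1)$ in both $Z$ and $Z'$. Since $n\|v\|\leq r/(100L)$, for $i<l$ we get
$$
a_i\equiv_{r/2}a_l+o(1)\text{ in }Z,\qquad a_i\equiv_{r/2}a_l+(l-i)v+o(1)\text{ in }Z'.
$$
By the choice of $n$, some pair $i<l$ satisfies $\|a_i-a_l\|\leq r/(100L)$. Part $ii)$ of Lemma \ref{transport} shows that both $a_l-a_i$ and $a_l-a_i+(l-i)v$ belong to $H+o(1)$. Along a subsequence, we thus have $v\in w+H+o(1)$ for a fixed $w\in\bigcup_{m=1}^n\frac1mH$.

Letting $r\to\infty$ in \eqref{tY}, we see that $Y'$ and $Y-w$ have the same image under every map of $\Pi$. Hence $Y'=Y-w$. There are at most $n^{d+1}$ choices of $w$ modulo $H$, so $|U_1|\leq n^{d+1}$, a contradiction.
\end{proof}

\begin{prop}\label{generic}
There exists $Y_0\in\Omega$ such that there are at most $\exp(C\log^2L)$ distinct sets among the fibres $F_\pi(Y_0)$, $\pi\in\Pi$.
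\end{prop}

\begin{proof}
For a non empty $S\subseteq\Pi$, the finite sets $F_S(Y)=\bigcap_{\pi\in S}F_\pi(Y)$ partition $\Omega$. Let $k_S$ be their least cardinality. For each $m$, the set of those $Y$ for which $F_S(Y)$ contains $k_S+1$ points at mutual distances at least $1/m$ is closed. So $\{Y:|F_S(Y)|=k_S\}$ is a non empty invariant $G_\delta$ set, and it is dense by minimality. Choose $Y_0$ in all these sets, and write $F_S=F_S(Y_0)$.

If $F_S\subsetneq F_{S'}$, then $F_S=F_{S\cup S'}$, and $F_{S'}$ contains at least two sets of the partition associated to $S\cup S'$. Therefore $|F_{S'}|\geq2|F_S|$.

Fix $\pi$. For $T\subseteq F_\pi$, let $\langle T\rangle$ be the intersection of all the sets $F_{\pi'}$, $\pi'\in\Pi$, that contain $T$. Start from $T=\emptyset$, and add to $T$ a point of $F_\pi\setminus\langle T\rangle$ as long as there is one. Each step at least doubles $|\langle T\rangle|$. So $F_\pi=\langle T\rangle$ for some $T\subseteq U$ with $|T|\leq\log_2|U|$, and Lemma \ref{union} bounds the number of such $T$.
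\end{proof}

\section{Vorono\"{\i} cells of discrete subgroups}\label{groups}

In this section a \emph{group} is a discrete subgroup of $\RR^d$, of any rank. The truncated Vorono\"{\i} cell of a group $\Gamma$ is the symmetric convex body
$$
V(\Gamma)=\{x\in\BB:\ 2\langle x,\gamma\rangle\leq\|\gamma\|^2\text{ for every }\gamma\in\Gamma\}.
$$
It meets $\Gamma$ only at $0$. The \emph{local index} of an inclusion $\Gamma'\subseteq\Gamma$ is the number of cosets of $\Gamma'$ in $\Gamma$ that meet $\BB$. If it is at most $J$, then at most $(5t)^dJ$ cosets meet $t\BB$, for $t\geq1$. Two groups are \emph{$J$-adjacent} if one is included in the other with local index at most $J$.

\begin{lemma}\label{cells}
If $\Gamma'\subseteq\Gamma$ has local index at most $J$, then $V(\Gamma)\subseteq V(\Gamma')\subseteq CJ\,V(\Gamma)$.
\end{lemma}

\begin{proof}
The first inclusion is clear. The sets $\gamma+V(\Gamma)$, $\gamma\in\Gamma\cap2\BB$, cover $V(\Gamma')$, and the interior of $V(\Gamma')$ injects into $\RR^d/\Gamma'$. Hence $\vol V(\Gamma')\leq CJ\vol V(\Gamma)$. Let $x\in V(\Gamma')$ have norm $t>0$ for the norm with unit ball $V(\Gamma)$. The sets $(3l/t)x+V(\Gamma)$, for integers $0\leq l\leq t/3$, are disjoint and lie in $2V(\Gamma')$. So $t\leq CJ$.
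\end{proof}

For a $d\times d$ matrix $A$, let $\|A\|_\Gamma$ be the least $t\geq0$ such that both $A\BB$ and $A^T\BB$ lie in $tV(\Gamma)$. This norm dominates the operator norm, and it follows that it is submultiplicative. We say that $\tilde\Gamma$ is \emph{$\eps$-close} to $\Gamma$ if $\tilde\Gamma=(I+A)\Gamma$ for some $A$ with $\|A\|_\Gamma\leq\eps$. A family of groups is \emph{$\eps$-small} if each of its members is $\eps$-close to every other. It is \emph{small} if it is $\frac1{10}$-small.

\begin{lemma}\label{close}
\begin{itemize}
\item[$i)$] If $\tilde\Gamma$ is $\frac1{10}$-close to $\Gamma$, then $V(\Gamma)\subseteq2V(\tilde\Gamma)$.
\item[$ii)$] If $\|A_1\|_\Gamma,\|A_2\|_\Gamma\leq\frac1{10}$, then $(I+A_2)\Gamma$ is $3\|A_2-A_1\|_\Gamma$-close to $(I+A_1)\Gamma$.
\item[$iii)$] For $0<\eps<1$, a small family splits into at most $(C/\eps)^{d^2}$ families that are $\eps$-small.
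\end{itemize}
\end{lemma}

\begin{proof}
Let $\|A\|_\Gamma\leq\frac1{10}$, $x\in V(\Gamma)$, $\gamma\in\Gamma$ and $\tilde\gamma=(I+A)\gamma$. Then
$$
2\langle x,\tilde\gamma\rangle=2\langle x+A^Tx,\gamma\rangle\leq\tfrac{11}{10}\|\gamma\|^2\leq2\|\tilde\gamma\|^2,
$$
which gives $i)$. For $ii)$, put $A=(A_2-A_1)(I+A_1)^{-1}$, so that $(I+A)(I+A_1)=I+A_2$. Expanding the inverse in a series gives $\|A\|_\Gamma\leq\frac{10}9\|A_2-A_1\|_\Gamma$, and $i)$ gives $\|A\|_{(I+A_1)\Gamma}\leq2\|A\|_\Gamma$. Part $iii)$ follows from $ii)$ and the packing bound in the space of matrices.
\end{proof}

We denote by $\mathcal G_t$ the set of groups generated by vectors of norm at most $t$.

\begin{lemma}\label{adjacent}
Let $J\geq2$. The groups of $\mathcal G_2$ that are $J$-adjacent to a given group of $\mathcal G_2$ form a union of at most $J^C$ small families.
\end{lemma}

\begin{proof}
Consider an inclusion $\Gamma'\subseteq\Gamma$ in $\mathcal G_2$ of local index at most $J$. Let $W'\subseteq W$ be the linear spans of these groups, $\Gamma''=\Gamma\cap W'$, and $\pr$ the orthogonal projection onto $W'^\perp$. Every point of $W'$ is within distance $d$ of $\Gamma'$. Hence
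$$
[\Gamma'':\Gamma']\leq CJ\quad\text{and}\quad|\pr(\Gamma)\cap\BB|\leq CJ .
$$
In particular $\pr(\Gamma)\in\mathcal G_2$, and its non zero vectors have norm at least $1/(CJ)$. By classical reduction theory \cite[Chapters V and VIII]{Ca}, every lattice has a basis whose norms are at most $C$ times the successive minima and have product at most $C$ times the covolume. Let $b_1,\dots,b_m$ be such a basis of $\pr(\Gamma)$, and let $b_1^*,\dots,b_m^*$ be the dual basis of $W\cap W'^\perp$. Then
$$
\|b_i\|\leq C\quad\text{and}\quad\|b_i^*\|\leq C/\|b_i\|\leq CJ .
$$

Suppose first that $\Gamma$ is given. The vectors $b_i^*$ belong to the dual lattice $\{\xi\in W:\langle\xi,\Gamma\rangle\subseteq\ZZ\}$, whose non zero vectors have norm at least $1/2$. So there are at most $J^C$ possibilities for them. They determine $W'$, hence $\Gamma''$. Moreover, $\Gamma''$ has at most $n^{d^2}$ subgroups of index $n$, since each is generated by $n\Gamma''$ and $d$ elements. This leaves at most $J^C$ groups $\Gamma'$.

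Suppose now that $\Gamma'$ is given. As $\Gamma'\subseteq\Gamma''\subseteq\frac1n\Gamma'$ for some $n\leq CJ$, there are at most $J^C$ possibilities for $\Gamma''$ and $m$, which we fix. Lift $b_i$ to a vector $u_i\in\Gamma$ of least norm in its coset modulo $\Gamma'$. Then $u_i\in C\,V(\Gamma')$ and $\Gamma=\Gamma''\oplus\ZZ u_1\oplus\dots\oplus\ZZ u_m$. For $0<\theta<1$, split the groups $\Gamma$ into at most $(C/\theta)^{d^2}$ families, so that $\tilde u_i-u_i\in\theta V(\Gamma')$ for any two members $\Gamma,\tilde\Gamma$ of a family. The matrix defined by
$$
Ax=\sum_i\langle x,b_i^*\rangle(\tilde u_i-u_i)
$$
satisfies $(I+A)\Gamma=\tilde\Gamma$ and $A\BB\subseteq CJ\theta\,V(\Gamma')$. Also
$$
A^T\BB\subseteq CJ\theta(\BB\cap W'^\perp)\subseteq CJ\theta\,V(\Gamma').
$$
Lemma \ref{cells} gives $\|A\|_\Gamma\leq CJ^2\theta$. It remains to take for $\theta$ a small multiple of $J^{-2}$.
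\end{proof}

\begin{prop}\label{step}
Let $J\geq2$ and let $\mathcal S\subseteq\mathcal G_1$ be small. The groups of $\mathcal G_1$ that are $J$-adjacent to some member of $\mathcal S$ form a union of at most $J^C$ small families.
\end{prop}

\begin{proof}
By Lemma \ref{close}, we may assume that $\mathcal S$ is $\eps$-small, where $\eps$ is a small multiple of $1/J$. Fix $\Gamma_0\in\mathcal S$. Let $\Lambda\in\mathcal G_1$ be $J$-adjacent to $(I+A)\Gamma_0$, where $\|A\|_{\Gamma_0}\leq\eps$. The group $\Lambda_0=(I+A)^{-1}\Lambda$ belongs to $\mathcal G_2$ and is $CJ$-adjacent to $\Gamma_0$. By Lemma \ref{cells} and the choice of $\eps$, the group $\Lambda$ is $\frac1{300}$-close to $\Lambda_0$.

By Lemmas \ref{adjacent} and \ref{close}, the groups $\Lambda_0$ fall into at most $J^C$ families that are $\frac1{300}$-small. If $\Lambda_0$ and $\tilde\Lambda_0$ are in the same family, two applications of Lemma \ref{close} $ii)$ show that $\tilde\Lambda$ is $\frac6{300}$-close to $\Lambda_0$, and then $\frac{21}{300}$-close to $\Lambda$.
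\end{proof}

\section{Number of factors of linearly repetitive Delone systems}\label{number}

Set $D=10d$ and $\delta=1/(200d)$. Let $Z$ be a repetitive Delone set that meets every ball of radius $\delta$. For $r\geq1$, let $\nu_r(a)\in(0,\infty)$ be the lower density of the Delone set $\{b: b\equiv_ra\}$, along the balls centered at $0$. Let $\Gamma_r(a)$ be the subgroup of $\RR^d$ generated by the vectors $v\in\BB$ such that $a+v\equiv_ra$. It depends only on the $(r+1)$-patch at $a$. We have
\begin{equation}\label{mono}
B_{r'}(a')\subseteq B_r(a)\ \Longrightarrow\ \nu_r(a)\leq\nu_{r'}(a')\ \text{ and }\ \Gamma_r(a)\subseteq\Gamma_{r'}(a').
\end{equation}
If $r\leq r'$ and the points $b_1,\dots,b_n\equiv_ra$ have distinct $r'$-patches, then
\begin{equation}\label{add}
\nu_{r'}(b_1)+\dots+\nu_{r'}(b_n)\leq\nu_r(a).
\end{equation}
The number of bits that we spend near $a$ will be proportional to
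$$
j(a)=1+\left\lceil\log_2\frac{\nu_D(a)}{\nu_{10D}(a)}\right\rceil .
$$

\begin{lemma}\label{periods}
Let $r\geq2D$. Every $w\in\Gamma_r(a)\cap\BB$ satisfies $a+w\equiv_{r-D}a$. In particular $\Gamma_r(a)$ is discrete, so it belongs to $\mathcal G_1$. The inclusion $\Gamma_{9D}(a)\subseteq\Gamma_{2D}(a)$ has local index at most $C2^{j(a)}$.
\end{lemma}

\begin{proof}
Write $w=v_1+\dots+v_n$, where each $v_i$ is a generator or the opposite of a generator. The Steinitz lemma \cite{GS} states that vectors of $\BB$ with sum zero can be ordered so that all partial sums lie in $d\BB$. Applying it to the vectors $(v_i-w/n)/2$, we may assume that the partial sums of the $v_i$ have norm at most $2d+1$. For $x\in B_{r-D}(a)$, the corresponding path from $x$ to $x+w$ stays in $B_r(a)$. So either all its vertices are in $Z$ or none is. This proves the first claim.

Let $\gamma_1,\dots,\gamma_n\in\Gamma_{2D}(a)\cap\BB$ lie in distinct cosets of $\Gamma_{9D}(a)$, at mutual distances at most $1$. Then $a+\gamma_i\equiv_Da$. These points have distinct $(9D+1)$-patches, because $a+\gamma_i\equiv_{9D+1}a+\gamma_l$ implies $a\equiv_{9D}a+\gamma_l-\gamma_i$. By \eqref{mono} and \eqref{add}, $n\,\nu_{10D}(a)\leq\nu_D(a)$. We conclude by splitting $\BB$ into $5^d$ sets of diameter at most $1$.
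\end{proof}

The next proposition is the core of the proof. It sorts Delone sets into few classes, in such a way that an equality of patches in one set helps to extend an equality of patches in any other set of its class.

\begin{prop}\label{coding}
Let $0<\eta\leq\kappa\leq\frac12$, and let $H\in\mathcal G_1$ satisfy $H\cap B_\eta(0)=\{0\}$. Let $G=\{c_1,\dots,c_N\}\subseteq\RR^d$, with $\|c_{n+1}-c_n\|\leq1$ for all $n$. Let $\mathcal Z$ be a family of repetitive Delone sets $Z$ such that:
\begin{itemize}
\item[$a)$] $Z$ meets every ball of radius $\delta$;
\item[$b)$] $Z$ is $H$-invariant, and if $\|v\|\leq\kappa$ and $a+v\equiv_Da$ for some $a$, then $v\in H$;
\item[$c)$] $\sum_{c\in G}j(c)\leq20dN$.
\end{itemize}
Then $\mathcal Z$ can be split into at most $\kappa^{-C}e^{CN}$ classes with the following property. Let $Z,\tilde Z$ be in the same class, $c,c'\in G$, $a,\tilde a\in B_\delta(c)$ and $b,\tilde b\in B_\delta(c')$, with $\|a-\tilde a\|+\|b-\tilde b\|\leq\eta/8$. If
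$$
a\equiv_{9D}b\text{ in }Z\quad\text{and}\quad\tilde a\equiv_{4D}\tilde b\text{ in }\tilde Z,
$$
then $\tilde a\equiv_{4D+1}\tilde b$ in $\tilde Z$.
\end{prop}

\begin{proof}
Steps 1 and 2 are carried out for each $Z\in\mathcal Z$ separately. A tilde marks the objects attached to $\tilde Z$.

\medskip
\emph{Step 1: selecting patches.}
Call $(Z-z)\cap B_{7D}(0)$ the \emph{type} of a point $z\in Z$. There are finitely many types. For a type $Q$ and $x\in\RR^d$, let $\mu_x(Q)$ be the volume of the part of $B_{1/10}(x)$ covered by the Vorono\"{\i} cells of the points of $Z$ of type $Q$. Take independent exponential random variables $E_{i,Q}$ of mean $1$, for $i\geq1$. Let $Q_i(x)$ be the type minimizing $E_{i,Q}/\mu_x(Q)$, with ties broken by a fixed order. Given the random variables, $Q_i(x)$ depends only on the $(7D+1)$-patch at $x$. It is the type of some point of $Z\cap B_{1/8}(x)$.

We claim that, for every $t\in\RR^d$,
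\begin{equation}\label{values}
\mathbb E\,|Q_i(B_{2\delta}(t))|\leq\tfrac32 .
\end{equation}
Define $\mu^\pm$ like $\mu_t$, but with radius $\frac1{10}\pm2\delta$, so that $\mu^-\leq\mu_x\leq\mu^+$ for $x\in B_{2\delta}(t)$. If $Q=Q_i(x)$ for such an $x$, then $E_{i,Q}/\mu^+(Q)\leq E_{i,Q'}/\mu^-(Q')$ for every $Q'\neq Q$. This event has probability
$$
\frac{\mu^+(Q)}{\mu^+(Q)+\sum_{Q'\neq Q}\mu^-(Q')}\leq\frac{\mu^+(Q)}{\sum_{Q'}\mu^-(Q')}.
$$
Summing over $Q$ gives the bound $\big(\frac{1+20\delta}{1-20\delta}\big)^d\leq\frac32$, as claimed.

For $c\in G$, let $m(c)$ be the least $i$ such that $Q_i$ is constant on $B_{2\delta}(c)$. By \eqref{values}, each $i$ has this property with probability at least $\frac12$, so $\mathbb E\,m(c)\leq2$.

\medskip
\emph{Step 2: labels.}
Call $t\in\RR^d$ a \emph{rival} of $c\in G$ if
$$
t\equiv_{3D}c\quad\text{and}\quad\nu_{7D+2}(t)\geq2^{-j(c)}\nu_{3D}(c).
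$$
Let $\mathcal R_i(c)$ be the union of the sets $Q_i(B_{2\delta}(t))$ over all rivals $t$. By \eqref{add}, the rivals have at most $2^{j(c)}$ distinct $(7D+2)$-patches. So \eqref{values} gives $\mathbb E\,|\mathcal R_i(c)|\leq2^{j(c)+1}$.

Give each type an infinite uniformly random binary word, independently of everything else. Let $\lambda_i(c)$ be the shortest prefix of the word of $Q_i(c)$ that is not a prefix of the word of any type in $\mathcal R_i(c)\setminus\{Q_i(c)\}$. Its length exceeds $n$ with probability at most $2^{j(c)+1-n}$, so $\mathbb E\,|\lambda_i(c)|\leq j(c)+3$. The event $\{m(c)\geq i\}$ depends only on the variables $E_{i',Q}$ with $i'<i$, so it is independent of $\lambda_i(c)$. We can therefore fix the random choices so that
\begin{equation}\label{budget}
\sum_{c\in G}\ \sum_{i\leq m(c)}\big(j(c)+|\lambda_i(c)|\big)\leq\sum_{c\in G}2(2j(c)+3)\leq CN .
\end{equation}
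We also put $j'(x)=\lceil\log_2(\nu_{2D}(x)/\nu_{8D}(x))\rceil$. By \eqref{mono},
\begin{equation}\label{jprime}
0\leq j'(x)\leq j(c)\quad\text{for }x\in B_{2\delta}(c).
\end{equation}

Split $\mathcal Z$ according to the data $j(c)$, $j'(c)$, $m(c)$ and $\lambda_i(c)$, for $c\in G$ and $i\leq m(c)$. By \eqref{budget}, these data can be written as a word of length at most $CN$ over a fixed alphabet. So we get at most $e^{CN}$ classes.

\medskip
\emph{Step 3: short periods.}
Consider the chain
$$
H\subseteq\Gamma_{2D}(c_1)\supseteq\Gamma_{6D}(c_1)\subseteq\Gamma_{2D}(c_2)\supseteq\Gamma_{6D}(c_2)\subseteq\dots\supseteq\Gamma_{6D}(c_N).
$$
By $b)$ and Lemma \ref{periods}, distinct cosets of $H$ in $\Gamma_{2D}(c)$ are at distance at least $\kappa$. So the first inclusion has local index at most $(C/\kappa)^d$, and
\begin{equation}\label{ball}
\tfrac\eta2\BB\subseteq V(\Gamma_{2D}(c))\quad\text{for every }c\in G .
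\end{equation}
Both $\Gamma_{6D}(c_{n-1})$ and $\Gamma_{6D}(c_n)$ contain $\Gamma_{9D}(c_n)$. Hence their inclusions in $\Gamma_{2D}(c_n)$ have local index at most $C2^{j(c_n)}$.

Start from the small family $\{H\}$ and apply Proposition \ref{step} along the chain. This splits each class into at most $\kappa^{-C}\prod_c2^{Cj(c)}\leq\kappa^{-C}e^{CN}$ classes, in each of which the groups $\Gamma_{6D}(c)$ form a small family, for every $c$. By Lemma \ref{close}, at the cost of another factor $e^{CN}$, we may assume that this family is $\eps_c$-small, where $\eps_c$ is a small multiple of $2^{-j(c)}$. For $Z,\tilde Z$ in the same class, Lemmas \ref{cells} and \ref{close} then give
\begin{equation}\label{lattices}
\Gamma_{6D}(c)\cap\BB\subseteq\tilde\Gamma_{6D}(c)+\eps_cV(\Gamma_{6D}(c))\subseteq\tilde\Gamma_{6D}(c)+\tfrac14V(\tilde\Gamma_{2D}(c)).
\end{equation}

\medskip
\emph{Step 4: positions.}
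For $i\leq m(c)$, let $s_i(c)\in B_{1/8}(c)$ be a point of type $Q_i(c)$ as close as possible to $c$. If $\gamma\in\Gamma_{9D}(c)\cap\BB$, then $s_i(c)+\gamma$ has the same type, by Lemma \ref{periods}. It follows that $s_i(c)-c\in V(\Gamma_{9D}(c))$.

In each class, let $V_c$ be the body $V(\Gamma_{6D}(c))$ of one fixed member. By Lemmas \ref{cells}, \ref{close} and \ref{periods}, every member of the class satisfies
$$
s_i(c)-c\in C2^{j(c)}V_c\quad\text{and}\quad V_c\subseteq C2^{j(c)}V(\Gamma_{2D}(c)).
$$
After splitting the class into at most $2^{Cj(c)}$ parts for each pair $(c,i)$, we may thus assume that any two members satisfy
\begin{equation}\label{positions}
\tilde s_i(c)-s_i(c)\in\tfrac14V(\tilde\Gamma_{2D}(c))\quad\text{for }c\in G,\ i\leq m(c).
\end{equation}
By \eqref{budget}, this costs a last factor $e^{CN}$.

\medskip
\emph{Step 5: the selected types coincide.}
Take $Z,\tilde Z,c,c',a,\tilde a,b,\tilde b$ as in the statement. The hypotheses are symmetric in $(c,a,\tilde a)$ and $(c',b,\tilde b)$. In $Z$, the point $x=a+c'-b$ lies in $B_{2\delta}(c)$ and $x\equiv_{8D}c'$. So $j'(c')=j'(x)\leq j(c)$ by \eqref{jprime}, and $Q_{m(c)}(c')=Q_{m(c)}(x)=Q_{m(c)}(c)$. By symmetry, with $i=\min\{m(c),m(c')\}$, we have
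$$
j'(c')\leq j(c),\qquad j'(c)\leq j(c'),\qquad Q_i(c)=Q_i(c').
$$
In particular one of the words $\lambda_i(c)$, $\lambda_i(c')$ is a prefix of the other. By symmetry again, assume that $\lambda_i(c)$ is a prefix of $\lambda_i(c')$.

Now we work in $\tilde Z$, which has the same data $j,j',m,\lambda_i$ on $G$. The point $t=\tilde b+c-\tilde a$ lies in $B_{2\delta}(c')$ and $t\equiv_{4D-1}c$. It is a rival of $c$, because
$$
\tilde\nu_{7D+2}(t)\geq\tilde\nu_{8D}(c')\geq2^{-j'(c')}\tilde\nu_{2D}(c')\geq2^{-j(c)}\tilde\nu_{3D}(t)=2^{-j(c)}\tilde\nu_{3D}(c).
$$
So $\tilde Q_i(c')\in\tilde{\mathcal R}_i(c)$. The word of $\tilde Q_i(c')$ begins with $\lambda_i(c)$, and the definition of this label forces $\tilde Q_i(c')=\tilde Q_i(c)$.

\medskip
\emph{Step 6: conclusion.}
Write $s=s_i(c)$ and $s'=s_i(c')$, and define $\tilde s,\tilde s'$ likewise. By Step 5, $s\equiv_{7D}s'$ in $Z$ and $\tilde s\equiv_{7D}\tilde s'$ in $\tilde Z$. Consider the following vectors of $\BB$:
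$$
w=(b-s')-(a-s),\qquad\tilde w=(\tilde b-\tilde s')-(\tilde a-\tilde s).
$$
In $Z$ we have $s\equiv_{7D}s'\equiv_{7D}s-w$, so $w\in\Gamma_{6D}(c)$. In $\tilde Z$ we have $\tilde s\equiv_{7D}\tilde s'\equiv_{4D-1}\tilde s-\tilde w$, so $\tilde w$ belongs to the group $\Lambda=\tilde\Gamma_{3D}(c)=\tilde\Gamma_{3D}(t)$. This group is contained in both $\tilde\Gamma_{2D}(c)$ and $\tilde\Gamma_{2D}(c')$, so $V(\Lambda)$ contains their truncated Vorono\"{\i} cells.

By \eqref{lattices}, there is $\gamma\in\tilde\Gamma_{6D}(c)\subseteq\Lambda$ with $w-\gamma\in\frac14V(\Lambda)$. Write
$$
\tilde w-\gamma=(w-\gamma)+(\tilde s-s)+(s'-\tilde s')+\big((\tilde b-b)-(\tilde a-a)\big).
$$
By \eqref{positions} and \eqref{ball}, each of the four terms lies in $\frac14V(\Lambda)$. Hence $\tilde w-\gamma\in\Lambda\cap V(\Lambda)=\{0\}$, and $\tilde w\in\tilde\Gamma_{6D}(c)$. Using Lemma \ref{periods}, we obtain in $\tilde Z$
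$$
\tilde b\equiv_{7D-1}\tilde b-\tilde s'+\tilde s=\tilde a+\tilde w\equiv_{5D-1}\tilde a .
$$
Since $5D-1\geq4D+1$, the proof is complete.
\end{proof}

We can now prove the main theorem. Non periodic factors correspond to $H=\{0\}$.

\begin{theo}\label{main}
There is a constant $C$, depending only on $d$, with the following property. Let $L\geq2$, let $X$ be a Delone set of $\RR^d$ with $L_X<L$, and let $H$ be a discrete subgroup of rank $k<d$. Up to equivalence, there are at most $\exp(CL^{d-k})$ factor maps from $\Omega_X$ onto Delone systems with group of periods $H$. In particular, there are at most $\exp(CL^{d-k})$ such factors up to conjugacy.
\end{theo}

\begin{proof}
Let $\Pi$ be a finite non empty family of pairwise non equivalent such maps. Define $\Omega$ as in Section \ref{preimages}, take $Y_0$ as in Proposition \ref{generic}, and put $Z_\pi=\pi(Y_0)$. Fix $\eps>0$ with $H\cap B_{40\eps}(0)=\{0\}$.

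Identify $H^\perp$ isometrically with $\RR^{d-k}$. Let $\sigma$ be the largest integral power of $10$ with $\sigma\sqrt d\leq\delta$, and set
$$
G=\sigma\ZZ^{d-k}\cap[-20DL,20DL]^{d-k}.
$$
This grid has $N\leq CL^{d-k}$ points, and it can be enumerated with steps of length $\sigma$.

\medskip
\emph{Choice of the scale.}
Let $j_{\pi,R}(a)$ be the value at $0$ of the function $j$ of the set $R^{-1}(Z_\pi-a)$. In terms of the densities of patches in $Z_\pi$,
$$
j_{\pi,R}(a)\leq2+\log_2\nu_{DR}(a)-\log_2\nu_{10DR}(a).
$$
For large $r$, the numbers $\nu_r(a)$ are bounded above uniformly in $r,a,\pi$, and Lemma \ref{transport} gives $\nu_r(a)\geq(CLr)^{-d}$. Summing over consecutive scales, we get, for large $n$ and all $a,\pi$,
$$
\sum_{l=n}^{2n-1}j_{\pi,10^l}(a)\leq2n+2dn\log_210+O(1)\leq9dn .
$$
Fix a large $n$, and average $j_{\pi,10^l}(x+10^lc)$ over $\pi\in\Pi$, $n\leq l<2n$, $c\in G$ and $x\in\{1,\dots,T\}^{d-k}$. These functions are bounded and $10^lc\in\ZZ^{d-k}$, so the average is at most $9d+o(1)$ as $T\to\infty$. Thus there are $R\geq10^n$ and $x_0\in H^\perp$ such that the average of $j_{\pi,R}(x_0+Rc)$ over $\pi$ and $c$ is at most $10d$.

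For at least half of the maps $\pi$, the set $R^{-1}(Z_\pi-x_0)$ therefore satisfies condition $c)$ of Proposition \ref{coding}. As $R$ is as large as we wish, Lemma \ref{transport} shows that the other hypotheses hold with the group $R^{-1}H$, $\kappa=1/(8L)$ and $\eta=40\eps/R$. Sort these maps according to their class and to the fibre $F_\pi(Y_0)$. The number of possibilities is at most
$$
(8L)^Ce^{CN}\exp(C\log^2L)\leq\exp(CL^{d-k}).
$$
It remains to show that two maps $\pi,\tilde\pi$ with the same class and the same fibre are equivalent. By symmetry, it is enough to take $Y,Y'\in\Omega$ with $\pi(Y)=\pi(Y')$ and to prove that $\tilde\pi(Y)=\tilde\pi(Y')$.

\medskip
\emph{Agreement on one ball.}
By minimality and compactness, there are vectors $t_m$ such that $Y-t_m\to Y_0$ and $Y'-t_m$ converges. Its limit belongs to $F_\pi(Y_0)=F_{\tilde\pi}(Y_0)$. Hence
\begin{equation}\label{limit}
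\lim_m\,(\tilde\pi(Y)-t_m)=\lim_m\,(\tilde\pi(Y')-t_m)=Z_{\tilde\pi}.
\end{equation}
So for some $u\in B_\eps(0)$, the sets $S=\tilde\pi(Y)$ and $S'=\tilde\pi(Y')-u$ agree on a ball of radius $4DR$.

\medskip
\emph{Propagation.}
Suppose that $S$ and $S'$ agree on $B_{4DR}(p)$. Apply Lemma \ref{transport}, with radius $9DR$, to the pairs $(Y-p,Y_0)$ and $(Y'-p,Y_0)$. We get points $a,\tilde a,b,\tilde b\in B_{19DLR}(x_0)$, with $\|a-\tilde a\|<2\eps$ and $\|b-\tilde b\|<3\eps$, such that:
\begin{itemize}
\item both $Z_\pi-a$ and $Z_\pi-b$ agree with $\pi(Y)-p=\pi(Y')-p$ on $B_{9DR}(0)$;
\item $Z_{\tilde\pi}-\tilde a$ agrees with $S-p$, and $Z_{\tilde\pi}-\tilde b$ with $S'-p$, on $B_{8DR}(0)$.
\end{itemize}
These properties persist if we add one element of $H$ to both $a$ and $\tilde a$, and another to both $b$ and $\tilde b$. In this way we bring the four points within a distance of $H^\perp$ that does not depend on $R$. As $R$ is large, we then have $a,\tilde a\in B_{\delta R}(x_0+Rc)$ and $b,\tilde b\in B_{\delta R}(x_0+Rc')$ for some $c,c'\in G$. Proposition \ref{coding} shows that $S$ and $S'$ agree on $B_{4DR+R}(p)$.

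Thus the set of $p$ such that $S$ and $S'$ agree on $B_{4DR}(p)$ is non empty and contains its own $R$-neighborhood. It follows that $S=S'$. Now \eqref{limit} gives $Z_{\tilde\pi}=Z_{\tilde\pi}-u$, so $u\in H$ and $\tilde\pi(Y)=\tilde\pi(Y')$.
\end{proof}

\section{Delone systems with many factors}\label{examples}

Our examples are Toeplitz subshifts, described in the classical way by a function on an odometer (see \cite{Do}). Let $\KK=\ZZ_2^d$, where $\ZZ_2$ is the ring of $2$-adic integers. For $g\neq0$, let $\val(g)$ be the largest $m$ with $g\in2^m\KK$, and let $\tau(g)\in\{0,1\}$ be its parity.

Let $K\subseteq\KK$ be non empty, countable and compact, and let $A$ be a finite alphabet. Let $f:\KK\setminus K\to A$ be locally constant, and non constant in every neighborhood of every point of $K$. We denote by $\Sigma_f$ the closure in $\KK\times A^{\ZZ^d}$ of the set of \emph{regular} pairs
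$$
\big(g,(f(g+n))_{n\in\ZZ^d}\big),\qquad g\notin K+\ZZ^d .
$$
Identify $A$ with a subset of $[\frac1{10},\frac15]$, and let $e_1$ be the first basis vector. To $y\in A^{\ZZ^d}$ we associate the Delone set
\begin{equation}\label{suspension}
\ZZ^d\cup\{n+y_ne_1:n\in\ZZ^d\}.
\end{equation}
Let $X_f$ be the set associated to some regular pair, and $\Omega_f$ its orbit closure.

\begin{lemma}\label{toeplitz}
The system $\Sigma_f$ is conjugate to a minimal subshift, and $\Omega_f$ is conjugate to its suspension and is non periodic. If $\Omega_f$ and $\Omega_{f'}$ are conjugate, then $K'+\ZZ^d=K+h+\ZZ^d$ for some $h\in\KK$.
\end{lemma}

\begin{proof}
If $(g,y)\in\Sigma_f$ and $g+n\notin K$, then $y_n=f(g+n)$. By the assumptions on $f$, the fibre above $g$ is thus a single point exactly when $g\notin K+\ZZ^d$. A non empty closed invariant set projects onto $\KK$, so it contains the regular pairs. Hence $\Sigma_f$ is minimal.

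Suppose that $(g,y)$ and $(g+h,y)$ belong to $\Sigma_f$. As $g+\ZZ^d$ is dense, $f(x)=f(x+h)$ wherever both sides are defined. The behavior of $f$ near $K$ then implies $K+h\subseteq K$. So $K$ contains a coset of $\ZZ_2h$, and $h=0$ because $K$ is countable. Therefore $y$ determines $g$, and $\Sigma_f$ is a subshift on which $\ZZ^d$ acts freely.

From a translate of \eqref{suspension} one recovers locally the translate of $\ZZ^d$ and the letters. So $\Omega_f$ is the suspension of $\Sigma_f$. By minimality, a conjugacy from $\Omega_f$ to $\Omega_{f'}$ moves the underlying translate of $\ZZ^d$ by a constant vector. After composition with a translation, it thus restricts to a conjugacy from $\Sigma_f$ to $\Sigma_{f'}$. Again by minimality, the latter adds a constant $h$ to the first coordinate. It preserves the cardinality of the fibres, which gives the last claim.
\end{proof}

\begin{lemma}\label{criterion}
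Let $T_l=\{0,\dots,2^l-1\}^d$, and suppose that the integer $m$ satisfies:
\begin{itemize}
\item[$i)$] for every $g\in\KK$, at most one $n\in T_l$ has $g+n\in K+2^m\KK$;
\item[$ii)$] $f$ is constant on every coset of $2^m\KK$ disjoint from $K$;
\item[$iii)$] for $\beta\in K$, every value of $f$ on $\beta+2^m\KK$ is taken on a whole coset of $2^{m+2}\KK$ contained in $(\beta+2^m\KK)\setminus K$.
\end{itemize}
Then $M_{X_f}(r)\leq C2^m$ whenever $2r+3\leq2^l$.
\end{lemma}

\begin{proof}
Let $g\notin K+\ZZ^d$. By $i)$ and $ii)$, at most one letter of $(f(g+n))_{n\in T_l}$ varies when $g$ moves in its coset modulo $2^m\KK$. By $iii)$, this pattern is produced by all the points of some coset of $2^{m+2}\KK$. In a regular pair, it therefore occurs along a whole coset of $2^{m+2}\ZZ^d$.
\end{proof}

The next result shows that Theorem \ref{main} is optimal for every $d$ and $H$.

\begin{theo}\label{lower}
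There is a constant $C$, depending only on $d$, such that for every $L\geq C$ and every discrete subgroup $H$ of rank $k<d$, some Delone set $X$ of $\RR^d$ with $L_X<L$ has at least $\exp(L^{d-k}/C)$ pairwise non conjugate Delone system factors with group of periods $H$.
\end{theo}

\begin{proof}
Suppose first that $H=\{0\}$. Let $q$ be odd and $K_0=\frac1q\{0,\dots,q-1\}^d\subseteq\KK$. For a non empty $K\subseteq K_0$, define
$$
f_K(g)=(\tau(g-\beta))_{\beta\in K},
$$
and let $X=X_{f_{K_0}}$.

Given $l$, choose $m$ with $q2^l\leq2^m<q2^{l+1}$. The integer vectors $q(\beta-n)$, for $\beta\in K_0$ and $n\in T_l$, are distinct modulo $2^m$. This gives condition $i)$ of Lemma \ref{criterion}, and $ii)$ is clear. On $\beta+2^m\KK$ only the coordinate $\tau(g-\beta)$ varies. It is constant, with different values, on the two cosets
\begin{equation}\label{cosets}
\beta+2^me_1+2^{m+2}\KK\quad\text{and}\quad\beta+2^{m+1}e_1+2^{m+2}\KK .
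\end{equation}
So $iii)$ holds, and $M_X(r)\leq Cq(r+1)$ for every $r>0$.

Forgetting coordinates shows that each $\Omega_{f_K}$ is a factor of $\Omega_X$. By Lemma \ref{toeplitz}, if $\Omega_{f_K}$ and $\Omega_{f_{K'}}$ are conjugate, then $K'$ is a translate of $K$ in $\frac1q\ZZ^d/\ZZ^d$. So there are at least $(2^{q^d}-1)/q^d$ conjugacy classes. We conclude by taking the largest odd $q$ with $Cq<L$.

For a general $H$, carry out this construction in $H^\perp$, and replace each Delone set $Z\subseteq H^\perp$ by $Z+H$. This does not increase $L_X$, and it multiplies each system by the torus $\operatorname{span}(H)/H$. The group of periods becomes $H$. Non conjugate systems remain non conjugate, since one recovers them as the minimal sets of the action of $H^\perp$.
\end{proof}

\subsection*{Remark}
Through \eqref{suspension}, Theorems \ref{main} and \ref{lower} also apply to $\ZZ^d$-subshifts. In particular, the largest number of non periodic subshift factors of a linearly recurrent subshift with constant $L$ is $\exp(\Theta(L))$. Note also that the group of periods has to be prescribed in Theorem \ref{main}, since $\Omega_f$ factors onto $\RR^d/2^m\ZZ^d$ for every $m$.

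\medskip
Finally, we show that finiteness fails as soon as the repetitivity function is allowed to be superlinear.

\begin{theo}\label{infinite}
Let $\omega(r)\to\infty$ as $r\to\infty$. There is a Delone set $X$ of $\RR^d$, with $M_X(r)\leq r\omega(r)$ for every sufficiently large $r$, that has infinitely many pairwise non conjugate non periodic Delone system factors.
\end{theo}

\begin{proof}
Take positive integers $m_i$, $i\geq1$, with $m_{i+1}\geq m_i+2i+3$. Put $\beta_0=0$, $\beta_i=2^{m_i}3^{-i}e_1$ and $K=\{\beta_i:i\geq0\}$. These points are distinct modulo $\ZZ^d$. For $g\notin K$, let $f(g)=\tau(g-\beta_i)$ if $\val(g)=m_i$, and $f(g)=\tau(g)$ if $\val(g)$ is none of the $m_i$. Let $X=X_f$.

Let $f_n$ be equal to $0$ on the clopen set $2^{m_n+1}\KK$, and to $f$ elsewhere. Its singular set is $\{\beta_1,\dots,\beta_n\}$. Replacing $y_p$ by the letter $0$ whenever $g+p\in2^{m_n+1}\KK$ defines a factor map from $\Sigma_f$ to $\Sigma_{f_n}$. By Lemma \ref{toeplitz}, the factors $\Omega_{f_n}$ are non periodic and pairwise non conjugate.

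Given a large $r$, let $l$ be the least integer with $2^l\geq2r+3$, and let $n\geq1$ be the least integer with $m_{n+1}\geq l+2n+3$. Then $n\geq2$ and $m_n\leq l+2n$. The integer $m=\max\{l,m_n\}+2n+1$ satisfies
$$
m_n<m\leq m_{n+1}-2\quad\text{and}\quad m\leq l+4n+1 .
$$
The points $\beta_i$ with $i>n$ lie in $2^{m+2}\KK$. The integer vectors $3^n(\beta_i-p)$, for $0\leq i\leq n$ and $p\in T_l$, are distinct, and their coordinates differ by less than $3^n(2^l+2^{m_n})\leq2^m$. This gives condition $i)$ of Lemma \ref{criterion}. Condition $ii)$ follows from the definition of $f$, and $iii)$ holds with the cosets \eqref{cosets} for $\beta=\beta_0,\dots,\beta_n$. Hence $M_X(r)\leq C16^nr$.

Since $l\geq m_n-2n$, it suffices to choose each $m_n$ so large that this inequality forces $\omega(r)\geq C16^n$.
\end{proof}

\end{document}
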